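\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newenvironment{definition}{\begin{Definition}}%
  {{\renewcommand{\qedsymbol}{$\lrcorner$}\qed}\end{Definition}}

\newcommand{\df}{\emph}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{The reach of finitely many\\ Kolmogorov--Loveland betting strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two sequence-set betting strategies are enough to predict every sequence that is not Martin-L\"of random. We determine how much of this survives in the Kolmogorov--Loveland game, where bets are placed on single bits. Eight fixed strategies predict every sequence that is not computably random, and three predict every sequence that is not Schnorr random. No finite set of strategies predicts every sequence that is not partially computably random. In particular, Kolmogorov--Loveland randomness has no finite universal set of strategies. In fact $k+1$ strategies are stronger than $k$ for every $k$. We also find how compressible a Kolmogorov--Loveland random sequence can be. The deficiency of its prefixes eventually stays below every computable, nondecreasing, unbounded function, a pair of strategies enforces each such bound, and no better bound holds.
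\end{abstract}

\section{Introduction}

Betting is one of the oldest tests of randomness: a sequence is rejected if a gambler who plays a fair game against its bits becomes arbitrarily rich. We then say that her strategy predicts the sequence. Schnorr \cite{Schnorr} required the strategy to be computable. Betting from left to right gives computable randomness, or partial computable randomness if the strategy may diverge. Muchnik, Semenov and Uspensky \cite{Muchnik} let the gambler choose the order of the bits, which gives Kolmogorov--Loveland (KL) randomness. With the notions of Martin-L\"of and Schnorr these form a chain of implications (see \cite{Downey}):
\[
\text{Martin-L\"of}\Rightarrow\text{KL}\Rightarrow\text{partial computable}\Rightarrow\text{computable}\Rightarrow\text{Schnorr}.
\]

Martin-L\"of randomness has a universal test. A single KL strategy is very far from universal: if we contradict each of its guesses and put zeros where it never looks, we get a computably enumerable sequence on which it never gains. Strategies that read in different orders cannot simply be added, however, and a few of them may do much more than one. Petrovi\'c \cite{Pair} showed that in the sequence-set game, where the gambler may split the remaining sequences into any two clopen halves, two strategies predict every sequence that is not Martin-L\"of random. It was a long-standing problem whether a pair of KL strategies, or even all of them together, can do the same \cite{Open}; see \cite{Splits,Game,Far} for partial results. Liu and Meng \cite{LM} have recently proved that they cannot. This makes KL randomness a notion in its own right, and it leaves open the question behind \cite{Pair}. Can finitely many KL strategies do the work of all of them? If not, which notions in the chain can a finite set of them enforce?

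We answer both questions. Eight fixed KL strategies predict every sequence that some total computable martingale predicts (Theorem~\ref{thm:eight}). No finite set does this for partial computable martingales (Theorem~\ref{thm:none}). So a finite set can enforce exactly the last two notions of the chain. Theorem~\ref{thm:none} also gives, for every $k$, a set of $k+1$ strategies that cannot be replaced by $k$. In the sequence-set game this hierarchy ends at two.

Our third result measures the distance between KL and Martin-L\"of randomness. A sequence $\alpha$ is Martin-L\"of random iff its deficiency $n-K(\alpha\res n)$ is bounded above, where $K$ is prefix-free complexity. For KL random sequences it was known that the deficiency cannot exceed a computable nondecreasing unbounded function at \emph{all} lengths \cite[Theorem 9.1]{Muchnik}, and that it is at most $o(n)$ \cite{Merkle}. We show that it cannot exceed such a function even at \emph{infinitely many} lengths, and that this is optimal (Theorem~\ref{thm:rate}).

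Theorem~\ref{thm:eight} starts from the idea of \cite{Pair} that two players with independent knowledge cannot both be denied a gain. The knowledge of our players is not independent, and we replace independence by a spectral gap. To prove Theorem~\ref{thm:none} we write messages into the sequence. They tell a computable gambler what she needs to know about a noneffective construction.

We use several ideas of others. The negative results rest on the method of Liu and Meng, who impose congruences on finite pools of positions; Lemma~\ref{lem:pools} is essentially theirs. Counting the ones in a pool modulo a large number comes from \cite{Game}. Kjos-Hanssen \cite{KH} confined the pools to even positions, and chose the size of a constraint where a given function escapes a computable bound. The optimality half of Theorem~\ref{thm:rate} is a variant of these constructions. Using the time at which one part of a sequence fails a test to bet on another part is the idea of the splitting theorem of \cite{Merkle}. That such times outgrow all computable functions on a Schnorr random sequence goes back to \cite{NST}. Waiting for a computation only with small probability appears in \cite{Buss}. Our overlapping windows follow Bartoszy\'nski's decomposition of null sets \cite{Bart}, and Lemma~\ref{lem:gap} concerns a relative of the constrained spin system studied in \cite{AD}.

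\section{Definitions and main theorems}

We write $\Omega$ for the set of infinite binary sequences, with positions $0,1,2,\dots$, and $\lambda$ for the uniform measure. The measure $\lambda$ conditioned on $C$ is $\lambda_C$, and $\alpha\res n$ is the prefix of $\alpha$ of length $n$. The partial computable functions are $\varphi_0,\varphi_1,\dots$. An \df{order} is a nondecreasing unbounded function $\bbN\to\bbN$.

\begin{definition}[Strategy]
A \df{strategy} is a partial computable function that receives the string of bits read so far. It returns an unread position, a guess for the bit there, and a rational fraction in $[0,1]$ of the capital to be staked. The capital starts at $1$; the stake is added to it if the guess is right and subtracted otherwise. If the function diverges, play stops. A strategy is \df{total} if this never happens, and \df{monotonic} if it reads the positions in the order $0,1,2,\dots$.

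A strategy $S$ \df{predicts} $\alpha$ if its capital on $\alpha$ is unbounded. The null set of all such $\alpha$ is $\Win(S)$. Strategies $S_1,\dots,S_k$ \df{cover} a set if it is contained in $\bigcup_i\Win(S_i)$.
\end{definition}

\begin{definition}[Randomness]
A sequence is \df{KL random} if no strategy predicts it, \df{partially computably random} if no monotonic strategy does, and \df{computably random} if no total monotonic strategy does. It is \df{Schnorr random} if, for every computable sequence of clopen sets $V_m$ with $\lambda(V_m)\le2^{-m}$, it lies in only finitely many $V_m$.
\end{definition}

These agree with the usual definitions, the last one being the characterization by total Solovay tests; see \cite{Downey}.

\begin{definition}[Account]
At any moment of a play, the \df{view} is the set of sequences that agree with the bits read so far. A \df{contract} is a nonnegative rational-valued function on $\Omega$ that depends on finitely many positions. Its \df{value} is its average over the view. An \df{account} holds one contract at a time, initially a positive constant, and may at any moment exchange it for another of the same value.
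\end{definition}

The value of a contract before a bit is read is the mean of its two possible values afterwards. We can therefore specify a strategy by a computable rule for reading and for making exchanges in countably many accounts, with finitely many exchanges up to any moment. The initial constants are $\frac12,\frac14,\dots$, and the capital is the sum of the values. The strategy is total if it reads infinitely many positions of every sequence.

\begin{theorem}\label{thm:eight}
There are eight total strategies that cover all sequences that are not computably random. Three of them cover all sequences that are not Schnorr random.
\end{theorem}

We do not know the least possible numbers here; both are at least two.

\begin{theorem}\label{thm:none}
There are monotonic strategies $T_0,T_1,\dots$ such that, for every $k$, any $k$ strategies cover at most $k$ of the sets $\Win(T_l)$. Each of these sets is also $\Win(T)$ for a total strategy $T$.

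In particular, no finite set of strategies covers the sequences that are not partially computably random, or those that are not KL random.
\end{theorem}

\begin{theorem}\label{thm:rate}
Let $g:\bbN\to\bbN$ be nondecreasing, and let $X_g$ be the set of $\alpha$ with $K(\alpha\res n)\le n-g(n)$ for infinitely many $n$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a computable order $h\le g$.
\item[(b)] Two total strategies cover $X_g$.
\item[(c)] No member of $X_g$ is KL random.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:eight}}

We begin with two lemmas about a finite probability space.

\begin{definition}[Coin system]
A \df{coin system} is a finite, linearly ordered set of \df{coins}, which are independent uniformly random strings of fixed lengths. Each coin belongs to \df{side} $0$ or side $1$. A coin $u$ \df{fires} on a specified set of its values, of probability $p_u$. Each coin \df{points} to a specified set of earlier coins of the other side, and for every coin $x$,
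\begin{equation}\label{eq:sparse}
\sum_{u\text{ points to }x}p_u\le\frac1{16}.
\end{equation}
Side $j$ \df{sees} its own coins and the coins to which its fired coins point. For a function $f$ of the coins, $P_jf$ is the average of $f$ over the coins that side $j$ does not see. We put $P=(P_0+P_1)/2$.
\end{definition}

Each $P_j$ is a conditional expectation. So it is an orthogonal projection, and its matrix has nonnegative entries.

\begin{lemma}\label{lem:gap}
On the functions of mean zero, $P$ has $L^2$ norm at most $3/4$.
\end{lemma}

\begin{proof}
For a coin $x$, let $H_x$ be the span of the products $\chi f$, where $\chi$ is a function of $x$ with mean zero and $f$ is a function of the later coins. The functions of mean zero are the orthogonal sum of the spaces $H_x$. Fix $x$, say of side $j$, and let $G$ be the event that side $1-j$ sees $x$. Whether a coin is seen depends only on later coins. Hence
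\[
P(\chi f)=\chi\,P'f,\qquad P'=\tfrac12(P_j+1_GP_{1-j}),
\]
where $P'$ is a nonnegative matrix acting on functions of the coins after $x$. It suffices to find a positive function $V$ of these coins with $P'V\le\frac34V$. Then $P'$ has spectral radius at most $3/4$, and so does the self-adjoint operator $P$ on $H_x$.

A \df{path} is a sequence $x=u_0,u_1,\dots,u_n$, $n\ge0$, in which each $u_{m+1}$ points to $u_m$. It has weight $4^n$, and it is \df{live} if $u_1,\dots,u_n$ all fire. Let $V_i$ be the total weight of the live paths ending on side $i$, and let $V=V_0+V_1\ge1$. Side $i$ can tell whether a path ending on side $i$ is live: if its own coins among $u_1,\dots,u_n$ fire, it sees the others. Thus $P_iV_i=V_i$.

Now apply $P_i$ to the paths ending on side $1-i$. Consider first those whose last coin is seen by side $i$. Averaging does not change which of them are live. Each live one extends by one coin to a live path ending on side $i$, so together they contribute at most $V_i/4$. A path with $n\ge1$ whose last coin is not seen contributes $4^np_{u_n}$ if $u_0,\dots,u_{n-1}$ is live, and nothing otherwise. By \eqref{eq:sparse} these contribute at most $4V_i/16$. What remains is the path with $n=0$ when $i=1-j$ and $x$ is not seen, and the factor $1_G$ removes it. Therefore $P_jV\le\frac32V_j$ and $1_GP_{1-j}V\le\frac32V_{1-j}$, which gives $P'V\le\frac34V$.
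\end{proof}

\begin{lemma}\label{lem:three}
Let $b$ be a positive rational-valued function on a coin system, with $\bbE b<1$. Let $\xi_0,\xi_1$ be further independent $0$--$1$ variables with rational mean $p$. We can compute positive rational-valued functions $G_0,G_1,G_2$ such that
\begin{enumerate}
\item[(i)] for $j=0,1$ we have $G_j=g_j^{\xi_j}$, where $g_j$ is a function of the coins and $P_jg_j=1$;
\item[(ii)] for all values of the coins, the average of $G_2$ over $\xi_0,\xi_1$ is $1$;
\item[(iii)] $\ln(G_0G_1G_2)\ge\frac p2\,(1-1/b)$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $h$ by $1/h=3/4+1/(4b)$, and regard it as a diagonal matrix. For $\phi\ne0$, Cauchy--Schwarz gives $(\bbE\phi)^2\le\bbE b\cdot\bbE(\phi^2/b)<\bbE(\phi^2/b)$. So by Lemma~\ref{lem:gap},
\[
0\le\bbE(\phi\,P\phi)\le\tfrac34\bbE\phi^2+\tfrac14(\bbE\phi)^2<\bbE(\phi^2/h).
\]
Thus the eigenvalues of $h^{1/2}Ph^{1/2}$, which are those of $hP$, lie in $[0,1)$. The rational linear system $f=1+hPf$ then has the unique solution $f=\sum_n(hP)^n1\ge1$. Put
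\[
g_j=\frac f{P_jf},\qquad G_j=g_j^{\xi_j},\qquad G_2=\prod_{j=0,1}\frac{g_j^{-\xi_j}}{1-p+p/g_j}.
\]
Then (i) and (ii) hold. Since $1/g_0+1/g_1=2Pf/f\le2/h$,
\[
-\ln(G_0G_1G_2)=\sum_j\ln\Bigl(1-p+\frac p{g_j}\Bigr)\le 2p\Bigl(\frac1h-1\Bigr)=\frac p2\Bigl(\frac1b-1\Bigr).\qedhere
\]
\end{proof}

Both of the constructions below cut the whole sequence into coins.

\begin{definition}[Cells and windows]
Fix a computable $e(s)$ that takes every value in $\bbN$ infinitely often. Divide the positions into consecutive \df{cells} $0,1,2,\dots$, and let $\ell(s)$ be the number of positions before cell $s$. Cell $s$ consists of two coins of $e(s)+7$ bits, one for each side. The last bit of a coin is its \df{label}. The coin fires if all its other bits are $1$, which has probability $p_{e(s)}$, where $p_e=2^{-e-6}$.

Play proceeds in \df{steps} $0,1,2,\dots$, and at step $s$ no cell after $s$ is read. For each $e$, \df{process} $e$ marks a finite or infinite sequence of steps $s_0<s_1<\cdots$, independently of the bits. The steps $s_0,s_1$ are the first two with $e(s)=e$. Given $s_n$ and $s_{n+1}$, the process starts a computation, its \df{job} $n$. Then $s_{n+2}$ is the first $s>s_{n+1}$ with $e(s)=e$ by which job $n$ is done; this will be a decidable condition.

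\df{Window} $n$ of the process consists of the cells $s$ with $s_n\le s<s_{n+2}$. It is \df{open} at the steps $s$ in this range, and it \df{closes} at the beginning of step $s_{n+2}$. If $s_n$ is marked and $s_{n+2}$ never is, we take $s_{n+2}=\infty$ and call the window \df{endless}.
\end{definition}

A cell lies in at most two windows of each process, and
\begin{equation}\label{eq:sum}
\sum_e2p_e=\frac1{16}.
\end{equation}

\begin{lemma}\label{lem:schnorr}
Three total strategies cover all sequences that are not Schnorr random.
\end{lemma}

\begin{proof}
Process $e$ interprets $\varphi_e(m)$ as a clopen set $V_m$. Let $m_n=\ell(s_n)+n+3$. Job $n$ is done by step $s$ if all $V_m$ with $m_n\le m<m_{n+1}$ are computed in time $s$, satisfy $\lambda(V_m)\le2^{-m}$, and depend only on cells before $s$. Let $W_n$ be the set of sequences that can be moved into one of these $V_m$ by changing cells before $s_n$. It depends only on window $n$, and $\lambda(W_n)\le2^{\ell(s_n)+1-m_n}=2^{-n-2}$.

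For all processes and all $n$, let each coin of cell $s_{n+2}$ point to the other side's coins in window $n$. By \eqref{eq:sum}, the coins of any window that closes form a coin system. Apply Lemma~\ref{lem:three} to window $n$ of process $e$, with
\[
b=1-2^{-n-1}+1_{W_n},\qquad p=p_e,
\]
and with $\xi_j=1$ iff the side $j$ coin of cell $s_{n+2}$ fires.

For $j=0,1$, strategy $A_j$ reads at step $s$ the side $j$ coin of cell $s$. If the coin fires, $A_j$ also reads all coins to which it points. Strategy $A_2$ reads all of cell $s$ at step $s$. Each $A_i$ has one account for each process. When a window of the process closes, $A_i$ multiplies the contract in that account by the corresponding $G_i$.

By the end of that step $A_i$ knows $G_i$, so between steps its contracts are constant on its view. When the window closes, $A_j$ has read exactly those of its coins that side $j$ sees, and $A_2$ has not read cell $s_{n+2}$. By (i) and (ii), the exchanges preserve value.

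Suppose that $\varphi_e$ is a total test and $\alpha$ lies in infinitely many $V_m$, hence in infinitely many $W_n$. We have $1-1/b\ge-2^{-n}$ everywhere, and $1-1/b\ge1/3$ on $W_n$. By (iii), the product of the values of the three accounts for $e$ tends to infinity on $\alpha$. One of them is unbounded.
\end{proof}

The bets of a martingale may depend on the whole past. To imitate it, a strategy must eventually read everything, although it waits for computations that may diverge. We use five more strategies: an \df{auditor}, and two \df{players} $(j,0),(j,1)$ for each side $j$. The two players of a side will never both be stuck. We first say what the five read.

From now on, process $e$ interprets $\varphi_e$ as a function $M$ on binary strings. Job $n$ is done by step $s$ if, in time $s$, $M$ has been computed on all strings of length at most $\ell(s_{n+1})$, and on these it is positive, rational and satisfies $2M(z)=M(z0)+M(z1)$.

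Let $U_1,U_2,\dots$ be a universal Martin-L\"of test, let $U_m[t]$ be the clopen part of $U_m$ enumerated in time $t$, and put $w_t=\sum_{1\le m\le t}1_{U_m[t]}$. These functions increase with $t$ and have mean at most $1$. They tend to infinity on every sequence that is not Martin-L\"of random. Each of the five strategies computes the average $\bar w_t$ of $w_t$ over its own view at the end of step $t$. Its \df{alarms} occur at steps $\tau_1<\tau_2<\cdots$, where $\tau_0=0$ and
\[
\tau_{r+1}=\min\{t>\tau_r:\bar w_t\ge2^{\tau_r}\}.
\]
At step $t$ the strategy \df{respects} an open window of process $e$ with first cell $s$ if it had at least $e$ alarms before step $s$, and at most one in the steps $s,\dots,t-1$.

At step $t$ the auditor reads all cells up to $t$, except the first cells of the windows that it respects. Infinitely many cells start no window, so the auditor is total.

A window is \df{lit} for side $j$ if the side $j$ coin of its first cell fires. It then carries the label of that coin. At step $t$, player $(j,\iota)$ reads the side $j$ coin of cell $t$. Next, for each cell $x\le t$, it looks at the open windows that are lit for side $j$ and start before $x$, and takes the one that starts last. If this window exists, has label $\iota$, and is respected by the player, then the player does nothing to $x$. Otherwise it reads the rest of cell $x$. The players are total too.

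Call one of the five strategies \df{good} on $\alpha$ if it reads every position and if, for every process with infinitely many windows, it respects all but finitely many of them for as long as they are open.

\begin{lemma}\label{lem:good}
If $\alpha$ is Schnorr random but not Martin-L\"of random, then the auditor and at least one player of each side are good on $\alpha$.
\end{lemma}

\begin{proof}
We first show that a strategy with infinitely many alarms is good. It eventually stops respecting any given window, so it reads every position. Fix a process with infinitely many windows. There is a computable $h$ such that its windows containing cell $m$ close by step $h(m)$. The clopen sets
\[
V_m=\{\max_{t\le h(m)}\bar w_t\ge2^m\}
\]
have measure at most $2^{-m}$ by Doob's inequality, since $\bar w_t$ is a nonnegative submartingale of mean at most $1$. If a window of the process is open at both $\tau_r$ and $\tau_{r+1}$, then $\alpha\in V_{\tau_r}$. By Schnorr randomness this happens for only finitely many $r$. So almost all windows of the process are respected throughout.

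Now consider a strategy with finitely many alarms. It must leave infinitely many positions unread. Indeed, if it leaves only $d$, then for each $t'$ we eventually have $\bar w_t\ge2^{-d}w_{t'}(\alpha)$, so $\bar w_t\to\infty$. Also, it respects windows of only finitely many processes, hence only finitely many endless windows. For the auditor these two facts contradict each other.

Suppose that both players of side $j$ have finitely many alarms. Say that a cell $x$ is governed by the last endless window that is lit for side $j$ and starts before $x$, if there is one. If player $(j,\iota)$ never finishes reading $x$, then $x$ is governed by a window with label $\iota$ that the player respects forever. If there are infinitely many endless lit windows, each governs finitely many cells, and both players leave only finitely many positions unread. Otherwise almost all cells are governed by the same window, or by none, and at least one player leaves only finitely many positions unread. Both cases are contradictory.
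\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
We give bets to the five strategies. Together with those of Lemma~\ref{lem:schnorr} they will be the required eight.

Let each coin in the first cell of a window point to the other side's coins in the later cells of that window. Suppose that window $n$ of process $e$ closes. By \eqref{eq:sum}, the coins in the cells strictly between $s_n$ and $s_{n+2}$ form a coin system when they are ordered from right to left. Put
\[
m_n(\beta)=\min\Bigl(2,\ \frac{M(\beta\res\ell(s_{n+1}))}{M(\beta\res\ell(s_n))}\Bigr),
\]
and let $\bar m_n$ be the average of $m_n$ over the contents of cell $s_n$. When the cells before $s_n$ are fixed, $\bar m_n$ is a function on the coin system, with mean at most $1$. Choose labels $\iota_0,\iota_1$. For each setting of the cells before $s_n$, apply Lemma~\ref{lem:three} with
\[
b=\frac{2+\bar m_n}3-2^{-n-2},\qquad p=p_e/2,
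\]
and with $\xi_j=1$ iff the window is lit for side $j$ with label $\iota_j$. This gives $G_{0,n},G_{1,n},G_{2,n}$. Put $G_{3,n}=m_n/\bar m_n$. All four are positive and depend only on cells before $s_{n+2}$. Player $(j,\iota_j)$ is the \df{owner} of $G_{j,n}$, and the auditor owns $G_{2,n}$ and $G_{3,n}$.

We claim that if the owner has respected the window throughout, then, when the window closes, multiplication by $G_{i,n}$ preserves the value of every contract that depends only on cells before $s_n$. The auditor has not read cell $s_n$, and both its factors average to $1$ over that cell. Player $(j,\iota_j)$ knows $\xi_j$, and its factor is $1$ if $\xi_j=0$. Let $\xi_j=1$, and suppose that the player has read the other side's coin in a cell $x$ with $s_n<x<s_{n+2}$. By the reading rule, at the step when it did so, some lit window starting strictly between $s_n$ and $x$ was open. That window contains $x$, so side $j$ sees the coin in the sense of our coin system. Thus all unseen coins are unread, and the claim follows from $P_jg_j=1$.

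For all $e,\iota_0,\iota_1,i$ and every $r\in\bbN$, the owner keeps an account that uses the windows $n=r,r+2,r+4,\dots$ of process $e$. When such a window closes, having been respected throughout, the contract $\Pi$ is replaced by the contract that equals $\Pi G_{i,n}$ where $\Pi<r$, and $\Pi$ elsewhere. By induction $\Pi$ depends only on cells before $s_n$. The claim, applied to $\Pi1_{\Pi<r}$, shows that the exchange is legal.

Let $\alpha$ not be computably random. By Lemma~\ref{lem:schnorr} we may assume that it is Schnorr random. By Lemma~\ref{lem:good} we can choose $\iota_0,\iota_1$ so that all owners are good on $\alpha$. The savings trick (see \cite{Downey,Game}) gives a total computable rational-valued martingale $M$ with $M(\alpha\res n)\to\infty$ and $M(z')\ge M(z)-2$ whenever $z'$ extends $z$. After adding $8$ to $M$, we have $M>0$ and $M(z')\ge\frac34M(z)$. Let $e$ be an index of $M$. Then process $e$ has infinitely many windows.

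The partial products of $m_n(\alpha)$ are unbounded. This is clear if $m_n(\alpha)=2$ only finitely often. Otherwise the product grows by a factor of at least $\frac34\cdot2$ from each such $n$ to the next.

For $0<y\le2$ we have $1-3/(2+y)\ge\frac13\ln y$, since the difference vanishes at $1$ and its derivative has the sign of $y-1$. As $b\ge5/12$, it follows that $1-1/b\ge\frac13\ln\bar m_n-2^{-n}$. By Lemma~\ref{lem:three}(iii),
\[
\ln G_{0,n}+\ln G_{1,n}+\ln G_{2,n}+\frac p6\ln G_{3,n}\ge\frac p6\ln m_n-2^{-n}.
\]
Hence for some $i$ and some parity, the partial products of $G_{i,n}(\alpha)$ over the $n$ of that parity are unbounded. The owner skips only finitely many factors. So for every $r$ of that parity, its account $r$ at some time holds a contract $\Pi$ with $\Pi(\alpha)\ge r$. Later contracts in the account agree with $\Pi$ where $\Pi\ge r$. The owner eventually reads all positions on which $\Pi$ depends, and then its capital is at least $r$.
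\end{proof}

\section{Proof of Theorem \ref{thm:none}}

Let $S_1,S_2,\dots$ be any sequence of strategies, and measure time in steps of computation. Let $\cF_{i,t}$ be the finite algebra of clopen sets generated by the play of $S_i$ up to time $t$, and let $\cF_i$ be the $\sigma$-algebra generated by the whole play. For a finite set $F$ of positions, $R_{i,t}(F)$ is the set of sequences on which $S_i$ has read all of $F$ by time $t$, and $R_i(F)=\bigcup_tR_{i,t}(F)$.

\begin{definition}[Pool and constraint]
For an integer $p\ge2$ let $L_p=2^p+1$. Compute $d_p\ge1$ such that the sum of $d_p$ or more fair bits takes each residue modulo $2L_p$ with probability between $(1-1/p)/(2L_p)$ and $(1+1/p)/(2L_p)$. This is possible because, by Fourier inversion, the error for $d$ bits is at most $\cos^d(\pi/(2L_p))$. Let $N_p=pd_p+\sum_{2\le q<p}N_q$.

A \df{$p$-pool} is a set $F$ of $N_p$ even positions, all at least $p$. Write $\Sigma_F(\alpha)=\sum_{x\in F}\alpha(x)$. A \df{constraint} on $F$ is a set of one of the forms
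\begin{align*}
W(F,y)&=\{\alpha:\Sigma_F(\alpha)\equiv y\bmod L_p\},\\
W(F,y,x,v)&=\{\alpha\in W(F,y):\alpha(x)\equiv\Sigma_F(\alpha)+v\bmod2\},
\end{align*}
where $x>\max F$.
\end{definition}

The next lemma is \cite[Lemma 3]{LM}, with even positions as in \cite{KH}. It is stated there for total strategies, so we include the argument.

\begin{lemma}\label{lem:pools}
There are sets $E_i\in\cF_i$ with the following property. For all $m$ and $\eps>0$ there is a partial computable function that, for all large $p$, returns a $p$-pool $F$ and a time $t\ge p$ such that for $i\le m$,
\begin{gather*}
\lambda(E_i\setminus R_{i,t}(F))<\eps,\\
\lambda\{\alpha\notin E_i:S_i\text{ leaves fewer than $d_p$ positions of $F$ unread forever}\}<\eps.
\end{gather*}
\end{lemma}

\begin{proof}
Let $r_{i,x}$ be the indicator of $R_i(\{x\})$, let $\pi(x)=\sum_i2^{-i}\int r_{i,x}\,d\lambda$, and let $\pi^*$ be the upper limit of $\pi(x)$ over even $x$. By weak compactness and diagonalization, there are even $x_1<x_2<\cdots$ such that $\pi(x_n)\to\pi^*$ and, for each $i$, $r_{i,x_n}$ converges weakly in $L^2$ to an $\cF_i$-measurable $f_i:\Omega\to[0,1]$. Put $E_i=\{f_i=1\}$. Then $\pi^*=\sum_i2^{-i}\int f_i\,d\lambda$, and
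\begin{equation}\label{eq:xn}
\lambda(E_i\setminus R_i(\{x_n\}))\to0.
\end{equation}

Choose $0<\theta<1$ with $\lambda\{1-2\theta<f_i<1\}<\eps/2$ for $i\le m$. Choose a rational $\delta>0$ with $2^{m+3}\delta/\theta<\eps/2$, and $m'\ge m$ with $2^{-m'}<\delta$. For $i\le m'$ fix a rational step function $f_i'$ and a clopen set $E_i'$ with $\|f_i'-f_i\|_1<\delta$ and $\lambda(E_i'\triangle E_i)<\delta$. Let $\rho_{i,t}$ be the fraction of $F$ that $S_i$ reads by time $t\le\infty$. Given $p$, search for a $p$-pool $F$ and a finite $t\ge p$ with
\[
\|\rho_{i,t}-f_i'\|_1<2\delta,\qquad\lambda(E_i'\setminus R_{i,t}(F))<2\delta\qquad(i\le m').
\]

The search succeeds for large $p$. Pick the elements of $F$ one by one, far out in the sequence $(x_n)$. We can arrange that $\lambda(E_i\setminus R_i(F))<\delta$ and that the functions $r_{i,x}-f_i$, $x\in F$, have pairwise inner products at most $1/N_p$. Then $\|\rho_{i,\infty}-f_i\|_2^2\le2/N_p<\delta^2$, and any large $t$ will do.

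Let $F,t$ be the pair found. The first assertion holds since $3\delta<\eps$. If $p$ is large, then $\pi(x)<\pi^*+\delta$ on $F$, so
\[
\sum_{i\le m'}2^{-i}\int\rho_{i,\infty}\,d\lambda\le\pi^*+\delta\le\sum_{i\le m'}2^{-i}\int\rho_{i,t}\,d\lambda+5\delta.
\]
Since $\rho_{i,\infty}\ge\rho_{i,t}$, we get $\|\rho_{i,\infty}-f_i\|_1\le5\cdot2^m\delta+3\delta\le2^{m+3}\delta$ for $i\le m$. By Markov's inequality, the set of $\alpha\notin E_i$ with $\rho_{i,\infty}(\alpha)>1-\theta$ has measure less than $\eps$. Finally, $\theta N_p\ge d_p$ for large $p$.
\end{proof}

Outside $E_i$, a constraint has almost no effect on the play of $S_i$.

\begin{lemma}\label{lem:hide}
Let $C$ be a nonempty clopen set, $m\in\bbN$ and $\eps>0$. There is a partial computable function that, for all large $p$, returns a $p$-pool $F$ and $t\ge p$ such that for $i\le m$:
\begin{enumerate}
\item[(i)] $\lambda_C(E_i\setminus R_{i,t}(F))<\eps$;
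\item[(ii)] for every constraint $W$ on $F$ and every $\cF_i$-measurable $\phi:\Omega\to[0,1]$ that vanishes on $E_i$, we have $\int\phi\,d\lambda_{C\cap W}\ge\int\phi\,d\lambda_C-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:pools} with $\eps\lambda(C)/2$. This gives (i). Let $p>4/\eps$ be larger than all positions on which $C$ depends. Let $H$ be the set on which at least $d_p$ positions of $F$ are never read by $S_i$. Fix the bits outside $F$. The possible plays of $S_i$ partition $\{0,1\}^F$ into subcubes, whose free positions are the unread ones. On each subcube $\phi$, $1_H$ and $1_C$ are constant.

Let $\kappa$ be $1/L_p$ or $1/(2L_p)$, according to the form of $W$. Since $L_p$ is odd, $W$ has relative measure at least $(1-1/p)\kappa$ in every subcube inside $H$, and at most $(1+1/p)\kappa$ in the whole cube. Integrating over the bits outside $F$ gives
\[
\int\phi\,d\lambda_{C\cap W}\ge\frac{1-1/p}{1+1/p}\int_H\phi\,d\lambda_C\ge\int\phi\,d\lambda_C-\frac\eps2-\frac2p.\qedhere
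\]
\end{proof}

On $E_i$ we will control the capital directly.

\begin{definition}[Capped capital]
Given a rational $0<\gamma_i<1$ and a finite set $Y_i$ of positions, consider a gambler who starts with $\gamma_i$ and copies the positions, guesses and fractions of $S_i$. She departs from $S_i$ by staking nothing on $Y_i$, and nothing once her capital has reached $1$. Her capital at time $t$ is $c_{i,t}\in[0,2]$, and $c_{i,\infty}=\liminf_tc_{i,t}$. The open set on which her capital reaches $1$ is $O_i$.
\end{definition}

A bet at most doubles the capital and $Y_i$ is finite, so $\Win(S_i)\subseteq O_i$.

\begin{lemma}\label{lem:fair}
Let the nonempty set $C$ depend only on a finite set $Z$ of positions. If $A\in\cF_{i,t}$ and $A\subseteq R_{i,t}(Z\setminus Y_i)$, then $\int_Ac_{i,t'}\,d\lambda_C$ is the same for all $t'$ with $t\le t'\le\infty$.
\end{lemma}

\begin{proof}
Fix the bits in $Z$. On $A$, every nonzero stake after time $t$ is placed on an unread bit outside $Z$, which is fair. So from time $t$ on, $1_Ac_{i,t'}$ is a bounded martingale.
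\end{proof}

We now define the strategies $T_l$. They do not depend on the $S_i$.

\begin{definition}[Ticket]
Identify the integers $p\ge2$ computably with the quadruples $(l,e,e',n)$, and call $p$ a \df{ticket} of \df{class} $l$. It is \df{issued} if $\varphi_e(p)$ returns a $p$-pool $F_p$ and a residue $y_p$. In this case put $W_p=W(F_p,y_p)$, and let $s_p$ be the least number above $\max F_p$ and the running time of $\varphi_e(p)$. Otherwise put $W_p=\emptyset$.

The strategy $T_l$ reads from left to right, and stakes nothing while it is idle, as it is at first. When it is idle and has read exactly $s$ bits of $\alpha$, it checks whether there is a ticket $p=(l,e,e',n)$ with $s_p=s$ and $\alpha\in W_p$. This is decidable, as $p<s_p$. If so, it takes the least one and computes $\varphi_{e'}(p,s)$. If the result is a pair $(x,v)$ with $x\ge s$ even, it reads on to position $x$, stakes everything on $\alpha(x)\equiv\Sigma_{F_p}(\alpha)+v\bmod2$, and becomes idle again. If there is no such result, it never moves again.
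\end{definition}

The strategy $T_l$ makes no use of the odd bits. We can simulate it on the even positions, reading a new odd position with zero stake after each step of computation. This gives a total strategy that predicts the same sequences.

For distinct issued tickets $p,q$ we have
\begin{equation}\label{eq:indep}
\frac1{2L_p}\le\lambda(W_p)\le\frac3{2L_p},\qquad\lambda(W_p\cap W_q)\le\frac9{4L_pL_q}.
\end{equation}
The last bound holds because, for $q<p$, at least $d_p$ positions of $F_p$ lie outside $F_q$.

\begin{proof}[Proof of Theorem \ref{thm:none}]
Let $S_1,\dots,S_k$ and $k+1$ classes be given. After renaming, the classes are $0,\dots,k$. We find $l\le k$ and a sequence predicted by $T_l$ and by no $S_i$. Extend the list of strategies arbitrarily, and take the sets $E_i$ of Lemma~\ref{lem:pools}.

\emph{Choice of the class.} For $0\le l\le k+1$, let $U_l$ be the complement of the union of the $W_q$ of classes $l,\dots,k$. These sets increase with $l$, and $\lambda(U_0)\ge1/4$ by \eqref{eq:indep}. Let $a_l$ be the largest size of a set $J\subseteq\{1,\dots,k\}$ with
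\[
\lambda\Bigl(U_l\setminus\bigcup_{i\in J}E_i\Bigr)>0.
\]
Then $0\le a_0\le\dots\le a_{k+1}\le k$, so $a_l=a_{l+1}$ for some $l\le k$. Fix this $l$ and a set $J$ of size $a_l$ as above, and let $I=\{1,\dots,k\}\setminus J$.

For $i\in J$ choose a closed set $B_i\in\cF_i$, disjoint from $E_i\cup\Win(S_i)$, such that $U_l\cap\bigcap_{i\in J}B_i$ still has positive measure. This is possible by inner regularity of the distribution of the play of $S_i$, since the play, indexed by time, is a continuous function of the sequence.

We will use one ticket of class $l$ in each round. Let $Q$ be the set of tickets of classes $l,\dots,k$ not used so far, and put
\[
B=\bigcap_{i\in J}B_i\setminus\bigcup_{q\in Q}W_q.
\]
This closed set grows as tickets are used, but it stays inside $U_{l+1}\setminus\bigcup_{i\in J}E_i$. Since $|J|=a_{l+1}$, we always have
\begin{equation}\label{eq:active}
\lambda(B\setminus E_i)=0\qquad(i\in I).
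\end{equation}

\emph{States and moves.} For $i\in I$ take the capped capital with $Y_i=\emptyset$, and with $\sum_{i\in I}\gamma_i$ less than the initial measure of $B$. A \df{state} consists of a finite set $Z$, a nonempty set $C$ depending only on $Z$, a time $t$, and sets $A_i\in\cF_{i,t}$ with $A_i\subseteq R_{i,t}(Z)$ for $i\in I$. The \df{score} of a set $X$ in this state is
\[
\Phi(X)=\lambda_C\Bigl(X\cap\bigcap_{i\in I}A_i\Bigr)-\sum_{i\in I}\int_{A_i}c_{i,t}\,d\lambda_C.
\]
We start with $Z=\emptyset$, $t=0$ and $C=A_i=\Omega$, so that $\Phi(B)>0$. We will keep this inequality after every round. By Lemma~\ref{lem:fair}, $\lambda_C(A_i\cap O_i)\le\int_{A_i}c_{i,t}\,d\lambda_C$. So $\Phi(B)>0$ implies
\begin{equation}\label{eq:nonempty}
(C\cap B)\setminus\bigcup_{i\in I}O_i\ne\emptyset.
\end{equation}

Suppose that we are given a clopen set $D$, a finite set $G$ and a time $t'\ge t$ with
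\begin{equation}\label{eq:move}
\lambda_C(D\setminus R_{i,t'}(G))<\eta\qquad(i\in I),
\end{equation}
and a partition of $C$ into pieces that depend only on $Z\cup G$. Replace $Z$, $t$, $A_i$ by $Z\cup G$, $t'$, $A_i\cap R_{i,t'}(G)$. By Lemma~\ref{lem:fair} the integrals in the score do not increase, so $\Phi(D)$ drops by at most $k\eta$. Then replace $C$ by a piece that maximizes $\Phi(D)$. This costs nothing, because the score is an average over $C$. We call this a \df{move}. It yields a state, and it is computable from the given finite data.

\emph{One round.} Choose a rational $\eta>0$ with $(2k+1)\eta<\Phi(B)$, and let $\eps=\eta/(2k+2)$. For $i\in J$ choose a clopen $D_i\supseteq B_i$ with $\lambda_C(D_i\setminus B_i)<\eps$. Choose $q_0$ with $\sum_{q\ge q_0}9/(\lambda(C)L_q)<\eps$, and put
\[
D=\bigcap_{i\in J}D_i\setminus\bigcup_{q\in Q,\ q<q_0}W_q.
\]
This is a clopen superset of $B$, and $\lambda_C(D\setminus B)<(k+1)\eps$. Take the function of Lemma~\ref{lem:hide} for $C$, $k$ and $\eps$. We write two programs, in which this function, the strategies, $I$, the $\gamma_i$, the current state, $D$ and $\eta$ are constants.

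Program $e$, on input $p$, computes the pool $F$ and the time $t'$ given by that function. It makes the move with $G=F$ and the pieces $C\cap W(F,y)$, and returns $F$ and the chosen $y$. For large $p$, condition \eqref{eq:move} holds by \eqref{eq:active} and Lemma~\ref{lem:hide}(i).

Program $e'$, on input $(p,s)$, first repeats this computation. It then searches for an even $x\ge s$ and a later time that satisfy \eqref{eq:move} in the new state, with $G=\{x\}$. It makes the move with the two pieces $C\cap W(F,y,x,v)$, and returns $x$ and the chosen $v$.

Only now do we choose the ticket $p=(l,e,e',n)$. Take $n$ so large that the above assertions about large $p$ hold, and that $p$ exceeds $q_0$, the elements of $Z$, and all positions on which the $D_i$ depend. Then $p$ is issued. Let $B'$ be the new $B$ after $p$ is used. Since $p>q_0$, we have $B'\subseteq D$. We claim that
\begin{equation}\label{eq:keep}
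\lambda_{C\cap W}(D\setminus B')<\eta
\end{equation}
whenever $W$ is $W_p$ or a constraint $W(F_p,y_p,x,v)$. Indeed,
\[
D\setminus B'\subseteq\bigcup_{i\in J}(D_i\setminus B_i)\ \cup\bigcup_{q\ge q_0,\ q\ne p}W_q.
\]
The set $W$ depends only on positions from $p$ on, so $\lambda_{C\cap W}(D_i)=\lambda_C(D_i)$. Lemma~\ref{lem:hide}(ii) gives $\lambda_{C\cap W}(B_i)\ge\lambda_C(B_i)-\eps$. Thus the first union has conditional measure at most $2k\eps$. By \eqref{eq:indep}, $\lambda(C\cap W)\ge\lambda(C)/(4L_p)$, and so $\lambda_{C\cap W}(W_q)\le9/(\lambda(C)L_q)$ for $q\ne p$. Thus the second union has conditional measure less than $\eps$, and the claim is proved.

By \eqref{eq:keep} for $W_p$ and \eqref{eq:active} for $B'$, we have $\lambda_{C\cap W_p}(D\setminus E_i)<\eta$ for $i\in I$. So by \eqref{eq:xn} the search of program $e'$ on input $(p,s_p)$ succeeds. Pass to the state produced by the two moves. The score of $D$ was at least that of $B$, and it has dropped by at most $2k\eta$. By \eqref{eq:keep}, the new score of $B'$ is less than that of $D$ by at most $\eta$. So it is positive, and the round is complete.

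\emph{The sequence.} Let $p_j$, $x_j'$ and $C_j$ be the ticket, the position $x$ and the final set $C$ of round $j$. Let $B^\infty$ be defined like $B$, with all the $p_j$ removed from $Q$. By \eqref{eq:nonempty}, the decreasing closed sets $(C_j\cap B^\infty)\setminus\bigcup_{i\in I}O_i$ are nonempty. Let $\alpha$ lie in all of them. No $S_i$ predicts $\alpha$, since $\alpha\notin O_i$ for $i\in I$ and $\alpha\in B_i$ for $i\in J$.

The tickets $q$ of class $l$ with $\alpha\in W_q$ are exactly the $p_j$, and $s_{p_j}\le x_j'<p_{j+1}<s_{p_{j+1}}$. So $T_l$ acts on each of them in turn. As $\alpha\in C_j$, it doubles its capital at each $x_j'$. Hence $T_l$ predicts $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}

\begin{lemma}\label{lem:pair}
For every computable order $h$, two total strategies cover $X_h$.
\end{lemma}

\begin{proof}
Compute $0=a_0<a_1<\cdots$ with $a_{k+1}\ge a_k+2$ and $h(a_{k+1})\ge a_k+2k+2$. We call the bit at position $a_k$ \df{switch} $k$. Let $I_k$ be the set of positions strictly between $a_k$ and $a_{k+1}$, and let $J_k=I_k\cup I_{k+1}$.

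Consider the strings of length $a_{k+2}$ that have a prefix $z$ with $|z|>a_{k+1}$ and $K(z)\le|z|-h(|z|)$. By Kraft's inequality there are at most $2^{a_{k+2}-h(a_{k+1})}$ of them. Call their restrictions to $J_k$ the \df{items} of index $k$. Since $|J_k|=a_{k+2}-a_k-2$, the sequences that agree with an item of index $k$ form a set of measure at most $4^{-k}$. Enumerate all items, at most one in each step. An item is a \df{hit} if it agrees with the sequence being played. A member $\alpha$ of $X_h$ has hits of arbitrarily large index.

At step $s$ the first strategy reads $I_s$. If an item of index $k$ appears, it also reads $J_k$. It \df{selects} the item if it is a hit, $k$ is larger than the index of every earlier hit, and $k\ge k'+2$ for every index $k'$ selected before. It then reads switches $k$ and $k+1$, which are still unread. For each $m$ and each pattern $00$ or $11$ it has an account that, from the $m$-th selection on, stakes everything against the two switches showing that pattern. The account grows by a factor $4/3$ whenever they do not. There are infinitely many selections on $\alpha$. So this strategy predicts $\alpha$ unless each of the two patterns occurs at infinitely many selections. Assume that they do.

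At step $s$ the second strategy reads switch $s$. If an item of index $k'$ appears, it reads switches $k'$ and $k'+1$. If both are $1$, it reads $J_{k'}$. If moreover the item is a hit, it makes a \df{sweep}, as follows. For each $k<k'$ such that $J_k$ is completely unread, it stakes its account $k$, of value $2^{-k-1}$, on the event that one of the items of index $k$ enumerated so far is a hit, provided there are any. It then reads $I_0,\dots,I_{k'}$. Each account is staked at most once, and account $k$ is worth at least $2^{k-1}$ if it wins.

Take a selected hit of index $k$ whose switches are $00$. The second strategy touches $J_k$ only in a sweep with $k'\ge k$. The switches force $k'\ge k+2$, so by the selection rule such a sweep comes after our hit was enumerated. There is such a sweep, since $11$ occurs at infinitely many selections. At the first one, account $k$ wins. This happens for infinitely many $k$, so the second strategy predicts $\alpha$.
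\end{proof}

\begin{lemma}\label{lem:optimal}
If $g$ is nondecreasing and there is no computable order $h\le g$, then $X_g$ contains a KL random sequence.
\end{lemma}

\begin{proof}
Let $S_1,S_2,\dots$ list all strategies, and take the sets $E_i$ of Lemma~\ref{lem:pools}. We build nonempty sets $\Omega=C_0\supseteq C_1\supseteq\cdots$ depending only on finite sets $\emptyset=Z_0\subseteq Z_1\subseteq\cdots$. The capped capital of $S_j$ is fixed at the start of round $j$, with $Y_j=Z_{j-1}$. Write $\phi_{i,t}=1-c_{i,t}/2$ and
\[
\Delta_j(C,Z)=\sum_{i\le j}\Bigl(1-\int_{(\Omega\setminus E_i)\cup R_i(Z\setminus Y_i)}\phi_{i,\infty}\,d\lambda_C\Bigr).
\]
We will keep $\Delta_j(C_j,Z_j)<1/2$. The $i$-th term is at least $\lambda_C(O_i)/2$. So the decreasing closed sets $C_j\setminus\bigcup_{i\le j}O_i$ will be nonempty, and any sequence in their intersection will be KL random.

In round $j$ write $C=C_{j-1}$ and $Z=Z_{j-1}$. By Lemma~\ref{lem:fair} the $j$-th term of $\Delta_j(C,Z)$ is $\gamma_j/2$. So we can choose $\gamma_j$ and $\eps>0$ with $\Delta_j(C,Z)+3j\eps<1/2$. For large $p$ let $F,t$ be given by Lemma~\ref{lem:hide} for $C$, $j$ and $\eps$. Put $Z'=Z\cup F$ and $A_i=R_{i,t}(Z'\setminus Y_i)$. Among the sets $C\cap W(F,y)$, compute one, $C'$, that maximizes $\sum_{i\le j}\int_{A_i}\phi_{i,t}\,d\lambda_{C'}$. The maximum is at least the average. By Lemma~\ref{lem:fair}, applied to both $C$ and $C'$,
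\[
\sum_{i\le j}\int_{A_i}\phi_{i,\infty}\,d\lambda_{C'}\ge\sum_{i\le j}\int_{A_i}\phi_{i,\infty}\,d\lambda_C.
\]
By Lemma~\ref{lem:hide}(ii), the integral of $\phi_{i,\infty}$ over $\Omega\setminus(E_i\cup A_i)$ drops by at most $\eps$ when $\lambda_C$ is replaced by $\lambda_{C'}$. By Lemma~\ref{lem:hide}(i) and $t\ge p$, the set $(E_i\cap R_i(Z\setminus Y_i))\setminus A_i$ has $\lambda_C$-measure less than $2\eps$ for large $p$. Together these give $\Delta_j(C',Z')\le\Delta_j(C,Z)+3j\eps<1/2$ for all large $p$.

It remains to choose $p$. Let $n_p=1+\max F>p$. From $p$ we can compute the list of prefixes of length $n_p$ of the members of $W(F,y)$, and it has at most $2^{n_p-p+1}$ entries. Hence for large $p$ every $\alpha\in C'$ satisfies
\[
K(\alpha\res n_p)\le n_p-p+2\log_2p+O(1)\le n_p-p/2.
\]
There are arbitrarily large $p$ with $g(n_p)\le p/2$. Otherwise, for a suitable $p_0$, the function $h(n)=\max(\{0\}\cup\{\lfloor p/2\rfloor:p_0\le p,\ n_p\le n\})$ would be a computable order below $g$. Take such a large $p\ge j$, and put $C_j=C'$ and $Z_j=Z'$. Then $\bigcap_jC_j\subseteq X_g$.
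\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
If $h\le g$ then $X_g\subseteq X_h$, so Lemma~\ref{lem:pair} shows that (a) implies (b). By definition (b) implies (c), and by Lemma~\ref{lem:optimal} (c) implies (a).
\end{proof}

\end{document}
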